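# APPROXIMATING (UNWEIGHTED) TREE AUGMENTATION VIA LIFT-AND-PROJECT: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Cheriyan and Gao proved that the Lasserre tightening of an LP relaxation of the unweighted *Tree Augmentation Problem* (TAP) has integrality ratio $\le \frac32+\epsilon$ at every level $t\ge\max\{17,\frac1{2\epsilon}+1\}$, and that a combinatorial algorithm attains this guarantee. We give a short proof of their theorem, with the guarantee $\frac32+\frac1{2t}$ at every level $t\ge 9$. The special subtree configurations of earlier proofs are replaced by two definitions based on the sizes of optimal covers. The only external result used is Edmonds' description of the matching polytope.

## 1. INTRODUCTION

An instance of TAP consists of a tree $T$ and a set $E$ of additional edges on its nodes, called *links*. A link *covers* the tree-edges on the path between its ends. The task is to cover all tree-edges with as few links as possible, or equivalently, to make $T$ 2-edge connected with as few links as possible.

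Frederickson and JáJá [11] gave a 2-approximation algorithm, and Nagamochi [15] was the first to beat this factor. Even, Feldman, Kortsarz and Nutov [9] reached $1.8$, and Kortsarz and Nutov [14] gave a complete proof of the guarantee $1.5$. These guarantees are relative to the integer optimum. Cheriyan and Gao [4, 5] proved the guarantee $\frac32+\epsilon$ relative to the Lasserre tightening of a linear program $(LP_0)$; this is [5, Theorem 6.1]. We reprove that result, in a slightly stronger form, as Theorem 6.1 below. As in [5], the relaxation is used only in the analysis.

Later work obtained $\frac32+\epsilon$ by other methods [10, 18], and also smaller guarantees [3, 7, 13]. Those results compare with the integer optimum or with other relaxations. The integrality ratio of the plain covering LP is at least $\frac32$ [6] and less than $1.86$ [2]; see also [16].

Our algorithm keeps the scheme of [9, 14, 15]. It computes a maximum matching of the leaves that avoids certain links, and then repeatedly covers and contracts a so-called semiclosed subtree. A potential function pays for the links. Most of the work in [5] and [14] concerns small subtrees for which the payment might fail: stems, buds or locked leaves, bad 2-stem trees, and deficient trees with three or four leaves. We avoid classifying them, by means of three changes.

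- We exclude from the matching all links inside a *twig*. Apart from a side condition, a twig is a subtree with $n\le4$ leaves that can be covered by $n-1$ links, but needs $n$ links once the edge above it is included. One counting identity pays for all excluded links.
- We postpone a small semiclosed subtree whenever the usual number of links suffices to cover the edge above it as well. This abstracts the treatment of deficient trees in [9, Section 4.3]. We contract only whole rooted subtrees, so no greedy contractions are needed.
- We obtain local integrality by conditioning on links from the leaves upward. This replaces the decomposition theorem of Karlin, Mathieu and Nguyen [12].

Optimal covers of subtrees with few leaves were used before, for instance in the LP constraints of [1, 16]. Here they reduce the analysis to the following assertion (Theorem 7.1):

> if the algorithm could not pay for the subtree it selects, then that subtree would be a twig containing a link of the matching.

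Section 2 fixes notation, and Section 3 states the LP. Section 4 proves what we need about the Lasserre system. Section 5 defines twigs and the potential function. Section 6 has the main theorem and the algorithm, and Section 7 completes the analysis.

## 2. PRELIMINARIES AND NOTATION

**The rooted tree.** Let $T$ have node set $V$, where $|V|\ge2$, and fix a root $r$. A *leaf* is a node without children, and $L$ is the set of leaves. A *subtree* always means a tree $T_v$ formed by a node $v$ and all its descendants. Two subtrees are disjoint or nested. We often identify a subtree with its node set. For $v\ne r$, let $e_v$ be the tree-edge from $v$ to its parent, and let $T_v^+$ be $T_v$ together with $e_v$.

**Links.** Parallel links are allowed, and we assume that $E$ covers $T$. The tree-path between the ends of a link $\ell$ is $P_\ell$. A *leaf link* has both ends in $L$. The set of links incident to a node $w$ is $\delta(w)$.

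For $W\subseteq V$, let $E(W)$ be the set of links with both ends in $W$, and let $\tau(W)$ be the set of links with at least one end in $W$. A link *exits* $W$ if exactly one of its ends is in $W$. Thus a link covers $e_v$ iff it exits $T_v$.

We write $\mathrm{opt}(T_v)$ and $\mathrm{opt}(T_v^+)$ for the least number of links needed to cover the edges of $T_v$ and of $T_v^+$, respectively. These links may cover other edges too.

**Shadows.** A *shadow* of $\ell$ is a link between two distinct nodes of $P_\ell$. As in [5], we assume that $E$ contains all shadows of its links. Adding them does not change $\mathrm{opt}(T)$.

**Vectors.** For $x\in\mathbb R^E$ and $J\subseteq E$, put $x(J)=\sum_{\ell\in J}x_\ell$ and $\mathit{ones}(x)=\{\ell: x_\ell=1\}$.

## 3. INITIAL LP RELAXATION

Two distinct links *overlap* if their paths share a tree-edge and an end of one link lies on the path of the other. An *overlapping clique* is a set of pairwise overlapping links. For example, the links of $\delta(w)$ that cover $e_w$ form an overlapping clique. In particular, $\delta(a)$ is one for each leaf $a$. The relaxation of Cheriyan and Gao is

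$$
\begin{aligned}
(LP_0)\qquad \text{minimize}\quad & x(E)\\
\text{subject to}\quad & x(\{\ell:\ell\text{ covers }e\})\ge1 &&\text{for each tree-edge } e,\\
& x_\ell+x_{\ell'}\le1 &&\text{for each overlapping pair }\ell,\ell',\\
& 0\le x\le1 .
\end{aligned}
$$

The next fact, from [4, 14], shows that this is a relaxation.

**Fact 3.1.** *Some optimal cover of $T$ has no overlapping pair.*

*Proof.* Take an optimal cover of least total path length. Suppose that its links $\ell=uw$ and $\ell'$ overlap, with $u$ on $P_{\ell'}$. Then $P_\ell\cap P_{\ell'}$ is a path from $u$ to some $u'\ne u$. We can replace $\ell$ by its shadow $u'w$, or delete $\ell$ if $u'=w$. Either way we contradict the choice of the cover. □

## 4. LASSERRE TIGHTENING AND ITS PROPERTIES

We restate the definition in [4, Section 4] using polynomials in variables $X_\ell$ ($\ell\in E$), reduced by $X_\ell^2=X_\ell$. A *level $t$ functional* is a real linear functional $\mathcal E$ on the polynomials of degree $\le2t+2$ such that

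- $\mathcal E[1]=1$;
- $\mathcal E[f^2]\ge0$ whenever $\deg f\le t+1$;
- $\mathcal E[gf^2]\ge0$ whenever $\deg f\le t$ and $g\ge0$ is a constraint of $(LP_0)$.

The set $\mathrm{Las}_t=\mathrm{Las}_t(LP_0)$ consists of the vectors $(\mathcal E[X_\ell])_{\ell\in E}$ of these functionals. Its points are feasible for $(LP_0)$, and it contains every integral feasible solution.

The first lemma is standard conditioning, see [17].

**Lemma 4.1.** *Let $y\in\mathrm{Las}_t$ with $t\ge1$, and let $Q$ be an overlapping clique with $y(Q)\ge1$. Then $y$ is a convex combination of points of $\mathrm{Las}_{t-1}$, each having value one on some link of $Q$.*

*Proof.* Let $\mathcal E$ be a functional for $y$. For distinct $\ell,\ell'\in Q$,
$$0\le \mathcal E[X_{\ell'}X_\ell^2]=-\mathcal E[(1-X_\ell-X_{\ell'})X_\ell^2]\le0,$$
so $\mathcal E[X_\ell X_{\ell'}]=0$. Put $Z=1-\sum_{\ell\in Q}X_\ell$. Then $0\le\mathcal E[Z^2]=1-y(Q)\le0$, so $y(Q)=1$ and $\mathcal E[Z^2]=0$.

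For every link $h$, the Cauchy–Schwarz inequality gives $\mathcal E[ZX_h]=0$. It also gives $\mathcal E[X_\ell X_h]=0$ whenever $y_\ell=0$. Hence
$$y_h=\sum_{\ell\in Q:\ y_\ell>0}y_\ell\,\mathcal E_\ell[X_h],\qquad\text{where }\ \mathcal E_\ell[f]:=\mathcal E[X_\ell f]/y_\ell .$$
Since $X_\ell f^2=(X_\ell f)^2$, each $\mathcal E_\ell$ is a level $t-1$ functional, and $\mathcal E_\ell[X_\ell]=1$. □

**Lemma 4.2.** *Let $y\in\mathrm{Las}_t$, and let $H\subseteq V-\{r\}$ be a union of subtrees. Then $y$ is a convex combination of feasible solutions $x$ of $(LP_0)$, each of which is integral on $\tau(H)$ or has $|\mathit{ones}(x)\cap\tau(H)|\ge t$.*

*Proof.* Suppose that $x\in\mathrm{Las}_s$, where $s\ge1$, is not integral on $\tau(H)$. We write $x$ as a convex combination of points of $\mathrm{Las}_{s-1}$ that each have more ones in $\tau(H)$ than $x$ has. Starting from $y$, at most $t$ rounds of this operation prove the lemma.

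Call a tree-edge *open* if no link of $\mathit{ones}(x)$ covers it. If $0<x_\ell<1$, then the first and last edges of $P_\ell$ are open, since otherwise $\ell$ would overlap a link of value one. Applying this to a fractional link of $\tau(H)$ shows that $e_w$ is open for some $w\in H$. Choose such a $w$ farthest from the root.

Let $Q$ be the set of links of positive value that cover $e_w$. Then $x(Q)\ge1$, and all links of $Q$ are fractional. If such a link has the end $u\in T_w$, then its path starts with $e_u$. So $e_u$ is open, which forces $u=w$. Thus $Q$ is an overlapping clique, and Lemma 4.1 applies. Each resulting point has a one in $Q$. It also keeps the ones of $x$, because all the points lie in $[0,1]^E$. □

Edmonds [8] proved that a vector $z\ge0$ on the edges of a multigraph is a convex combination of matchings iff it has sum $\le1$ at each node and sum $\le(|S|-1)/2$ inside each odd node set $S$. The following use of this theorem is as in [4, 17].

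**Lemma 4.3.** *Let $y\in\mathrm{Las}_t$ with $t\ge2$. Every set $E_0$ of leaf links contains a matching of size $\ge(1-\frac1t)\,y(E_0)$.*

*Proof.* Let $S\subseteq L$ with $|S|<t$. A feasible solution of $(LP_0)$ has at most one link of value one at each leaf. Hence all the points given by Lemma 4.2 for $H=S$ are integral on $\tau(S)$. Averaging over them gives $y(\delta(a))\le1$ for $a\in S$, and $y(E(S))\le\lfloor|S|/2\rfloor$.

For $S\subseteq L$ with $|S|\ge t$, the degree bounds give
$$(1-\tfrac1t)\,y(E(S))\le(1-\tfrac1t)\tfrac{|S|}2\le\tfrac{|S|-1}2 .$$
So Edmonds' theorem applies to the restriction of $(1-\frac1t)y$ to $E_0$. □

## 5. POTENTIAL FUNCTION

From now on, fix an integer $t\ge9$ and a point $y\in\mathrm{Las}_t$.

A subtree $B=T_v$ with $v\neq r$ and with $n$ leaves is a *twig* if

(a) $n\le4$;

(b) $\mathrm{opt}(B)<n\le\mathrm{opt}(B^+)$;

(c) every tree-edge on a path between two leaves of $B$ is covered by some leaf link.

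A single leaf is a twig. Hence the maximal twigs, which are disjoint, contain all the leaves. We partition $V$ into *parts*: each maximal twig is a part, and each remaining node is a part by itself.

A leaf link is *inner* if its ends are in the same maximal twig, and *outer* otherwise. Denote these two sets of leaf links by $E^{in}$ and $E^{out}$. Let $M$ be a maximum matching of $(L,E^{out})$.

For $x\in\mathbb R^E$ and a union of parts $W$, define the *surplus*
$$\sigma_x(W)=\sum_{w\in W}x(\delta(w))-x(E^{in}\cap E(W))-|L\cap W| .$$
It plays the role of the "tickets" of [14]. It is affine in $x$ and additive over parts. Counting the ends of each link gives
$$\sigma_x(W)=x(\tau(W))-|L\cap W|+x(E(W)-E^{in}).\tag{1}$$

**Lemma 5.1.**

*(i) Let $B$ be a maximal twig with $n$ leaves, and let $x$ be feasible for $(LP_0)$ and integral on $\tau(B)$. Then $\sigma_x(B)$ is a nonnegative integer. If it is zero, then $\mathit{ones}(x)\cap\tau(B)$ has exactly $n$ links, and each of them is inner or exits $B$.*

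*(ii) $\sigma_y(W)\ge0$ for every union of parts $W$.*

*Proof.* (i) The set $\mathit{ones}(x)\cap\tau(B)$ covers $B^+$, so it has at least $n$ links by (b). Now apply (1).

(ii) A part that is not a twig is a non-leaf node $w$, with surplus $y(\delta(w))\ge0$. For a maximal twig $B$, apply Lemma 4.2 with $H=B$. Each resulting point $x$ has $\sigma_x(B)\ge0$. This follows from (i) if $x$ is integral on $\tau(B)$, and otherwise from (1) and $x(\tau(B))\ge t>4$. □

Our potential function is
$$\Phi(T)=|L|-\tfrac12|M|+\tfrac12\sigma_y(V).$$

**Lemma 5.2.** $\Phi(T)\le(\frac32+\frac1{2t})\,y(E)$.

*Proof.* We have $\sigma_y(V)=2y(E)-y(E^{in})-|L|$. Also,
$$|L|\le\sum_{a\in L}y(\delta(a))\le y(E)+y(E^{in})+y(E^{out}).$$
Therefore
$$\Phi(T)=y(E)+\tfrac12\big(|L|-y(E^{in})-|M|\big)\le\tfrac32y(E)+\tfrac12\big(y(E^{out})-|M|\big).$$
By Lemma 4.3, $y(E^{out})-|M|\le y(E^{out})/t\le y(E)/t$. □

## 6. ALGORITHM AND CREDITS

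The following theorem contains [5, Theorem 6.1].

**Theorem 6.1.** *There is a combinatorial polynomial-time algorithm for TAP whose output $F$ covers $T$ and satisfies*
$$|F|\le\Big(\frac32+\frac1{2t}\Big)\,y(E)\qquad\text{for all } t\ge9 \text{ and all } y\in\mathrm{Las}_t(LP_0).$$
*In particular, for $\epsilon>0$ and $t\ge\max\{9,\frac1{2\epsilon}\}$, the integrality ratio of $\mathrm{Las}_t(LP_0)$ is $\le\frac32+\epsilon$.*

**6.1. The current tree.** The algorithm maintains a tree $T'$ obtained from $T$ by contracting disjoint subtrees. Each contracted subtree becomes a *compound leaf*, even if it had only one node. The other nodes of $T'$ are *original*. The edges of $T'$ are edges of $T$, and they are covered by the same links as before. We use the notation of Section 2 for $T'$ too, ignoring links inside a compound leaf.

The algorithm starts by contracting every maximal twig that contains no end of an $M$-link. From then on it maintains the following.

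**Invariant.** *Each compound leaf is a union of parts, and no $M$-link exits it. Each maximal twig that is not inside a compound leaf contains an end of an $M$-link.*

We call the latter twigs *live*. Let $M'$ be the set of $M$-links whose ends are original. In each iteration, the algorithm also chooses a maximal matching $N$ among the links that join two distinct compound leaves. Then $M'\cup N$ is a matching on the leaves of $T'$. A leaf of $T'$ is *exposed* if this matching misses it.

**6.2. Semiclosed trees.** Following [9], we call $T'_v$ *semiclosed* if it is exited by no link of $M'\cup N$ and by no link incident to an exposed leaf of $T'_v$. For such a tree, let $M_v$ and $N_v$ be the sets of links of $M'$ and of $N$ inside it. Put
$$\gamma(v)=|L(T'_v)|-|M_v|-|N_v|,$$
where $L(T'_v)$ is its set of leaves. Thus $\gamma(v)$ counts the matching links and the exposed leaves of $T'_v$.

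**Lemma 6.2.** *A semiclosed tree has more than one node, and it contains every live twig that it meets.*

*Proof.* A single leaf is not semiclosed: it is exited by its matching link if it has one, and by some link in any case.

For the second statement, it suffices to show that no subtree $T_w$ of a live twig $B$ is semiclosed. Let $b\in B$ be an end of an $M$-link. This link is outer, so it exits $T_w$ if $b\in T_w$. We may thus assume that $T_w$ contains no end of an $M$-link, so that all its leaves are exposed. Then $e_w$ lies on the path from a leaf of $T_w$ to $b$. By (c), a leaf link exits $T_w$, and its end in $T_w$ is an exposed leaf. □

Hence contracting a semiclosed tree shrinks $T'$ and preserves the Invariant.

Call a semiclosed tree $T'_v$ *extendable* if $v\ne r$ and
$$\mathrm{opt}\big((T'_v)^+\big)\le\min\{\gamma(v),8\}.$$
The whole tree $T'$ is semiclosed and not extendable. The next lemma adapts the covering lemma for minimally semiclosed trees [9, 15].

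**Lemma 6.3.** *Let $T'_v$ be minimal among the semiclosed trees that are not extendable. Then a cover of $T'_v$ of size $\le\gamma(v)$ can be found in polynomial time.*

*Proof.* Let $T'_{w_1},\dots,T'_{w_k}$ be the maximal semiclosed proper subtrees of $T'_v$ (possibly $k=0$). They are disjoint and extendable. Select

- for each $i$, a cover of $(T'_{w_i})^+$ of size $\le\gamma(w_i)$, found by enumerating sets of at most 8 links;
- each link of $M_v\cup N_v$ that lies outside all the $T'_{w_i}$;
- for each exposed leaf $a$ of $T'_v$ outside all the $T'_{w_i}$, a link incident to $a$ whose path gets closest to the root.

No matching link exits any $T'_{w_i}$, so at most $\gamma(v)$ links are selected.

Consider an edge $e_w$ of $T'_v$. If $w$ is in some $T'_{w_i}$, then $e_w$ is covered. Otherwise $T'_w$ is not semiclosed. So some link $\ell$ exits $T'_w$ from a leaf $a\in T'_w$, where $\ell$ is a matching link or $a$ is exposed. If $a$ were in some $T'_{w_i}$, then $T'_{w_i}\subseteq T'_w$ and $\ell$ would exit $T'_{w_i}$, which is semiclosed. So $a$ lies outside all the $T'_{w_i}$, and the link selected at $a$ covers $e_w$. □

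**6.3. Summary of the algorithm.**

> **Algorithm 1.**
>
> 1. Compute the maximal twigs and $M$. Set $F:=\emptyset$ and $T':=T$.
> 2. For each maximal twig that contains no end of an $M$-link, add an optimal cover of it to $F$ and contract it.
> 3. While $T'$ has more than one node:
>    - choose a new maximal matching $N$ on the compound leaves;
>    - find a tree $T'_v$ that is minimal among the semiclosed trees that are not extendable;
>    - add the cover of Lemma 6.3 to $F$, and contract $T'_v$.
> 4. Return $F$.

Twigs and extendable trees can be recognized by enumerating sets of at most 8 links, and there are fewer than $|V|$ iterations. So the running time is polynomial, though with a larger exponent than in [5], where sets of 5 links are enumerated. Every contracted edge is covered by $F$, so the output covers $T$.

**6.4. Credits.** Let $T'_v$ be semiclosed, and let $W$ be its set of original nodes. By the Invariant and Lemma 6.2, $W$ is a union of parts. The *credit* of $T'_v$ is
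$$\Phi(T'_v)=|L(T'_v)|-\tfrac12|M_v|+\tfrac12\sigma_y(W)=\gamma(v)+|N_v|+\tfrac12|M_v|+\tfrac12\sigma_y(W).\tag{2}$$
Taking $v=r$ extends the potential function to the current tree $T'$. For $v\ne r$, contracting $T'_v$ creates one new leaf, so it lowers $\Phi(T')$ by exactly $\Phi(T'_v)-1$.

## 7. ANALYSIS OF THE ALGORITHM

It remains to show that each selected tree can pay for its cover and for the new leaf.

**Theorem 7.1.** *Let $T'_v$, where $v\ne r$, be a semiclosed tree that is not extendable and has $\mathrm{opt}(T'_v)\le\gamma(v)$. Then $\Phi(T'_v)\ge\gamma(v)+1$.*

*Proof.* Let $W$ be the set of original nodes of $T'_v$. Since $\sigma_y(W)\ge0$, equation (2) lets us assume that $N_v=\emptyset$ and $|M_v|\le1$. Then all compound leaves of $T'_v$ are exposed. No link joins two of them, because $N$ is maximal. No link exits $T'_v$ from one of them, because $T'_v$ is semiclosed. Therefore
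$$\text{every link that covers an edge of }(T'_v)^+\text{ belongs to }\tau(W).\tag{3}$$

**Case 1:** $M_v=\emptyset$. Then $T'_v$ contains no live twig, so $L\cap W=\emptyset$ and $T'_v$ has a compound leaf $c$. No link covers both $e_c$ and $e_v$. By (1) and (3), $\sigma_y(W)\ge y(\tau(W))\ge2$, and (2) gives the result.

**Case 2:** $M_v=\{b_1b_2\}$. Then $T'_v$ contains exactly two live twigs, $B_1\ni b_1$ and $B_2\ni b_2$. Let $B_i$ have $n_i$ leaves, put $q=n_1+n_2\le8$, and let $p$ be the number of compound leaves of $T'_v$. Thus $|L\cap W|=q$ and $\gamma(v)=p+q-1$.

By (2), it suffices to prove $\sigma_y(W)\ge1$. Suppose that $\sigma_y(W)<1$. We show in three steps that $T_v$ is a twig, contradicting the maximality of $B_1$.

*Step 1: an optimal cover of $(T'_v)^+$.* Apply Lemma 4.2 with $H=B_1\cup B_2$. One of the resulting points $x$ has $\sigma_x(W)<1$. By (1), $x(\tau(H))\le x(\tau(W))<q+1\le t$, so $x$ is integral on $\tau(H)$. Now
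$$1>\sigma_x(W)=\sigma_x(B_1)+\sigma_x(B_2)+\sum_{w\in W-H}x(\delta(w)).$$
By Lemma 5.1(i), it follows that $\sigma_x(B_1)=\sigma_x(B_2)=0$ and
$$x(\tau(W-H))<1.\tag{4}$$

Let $J_i=\mathit{ones}(x)\cap\tau(B_i)$. By the same lemma, $|J_i|=n_i$, and each link of $J_i$ is inner or exits $B_i$. By (3), (4) and the covering constraints, $J_1\cup J_2$ covers $(T'_v)^+$. This cover has at most 8 links and $T'_v$ is not extendable, so
$$p+q=\gamma(v)+1\le\mathrm{opt}\big((T'_v)^+\big)\le|J_1\cup J_2|\le q .$$
Hence $p=0$, $T'_v=T_v$, $J_1\cap J_2=\emptyset$, and
$$\mathrm{opt}(T_v^+)=q.\tag{5}$$

A link of $J_i$ that exits $B_i$ cannot end in the other twig, since $J_1\cap J_2=\emptyset$. By (4), it cannot end in $W-H$. So it exits $T_v$. Call these links *long*.

*Step 2: $n_1,n_2\le2$.* By symmetry, it suffices to rule out $n_1\ge3$. Suppose that $n_1\geq 3$, and let $J_1$ have $k$ inner links. Each leaf of $B_1$ is an end of exactly one link of $J_1$. So $J_1$ has $n_1-k\ge n_1/2>1$ long links. Of these, $n_1-2k$ have their end in $B_1$ at a leaf, and $k$ have it at a non-leaf node.

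For a long link $\ell\in J_1$ with end $w\in B_1$, put $D_\ell=T_w$. No other link of $J_1$ exits $D_\ell$, since it would overlap $\ell$. Hence the subtrees $D_\ell$ are pairwise disjoint. If $w$ is not a leaf, then the link of $J_1$ at any leaf of $D_\ell$ stays inside $D_\ell$. That link is inner, so $D_\ell$ has at least two leaves. Together the subtrees $D_\ell$ have at least $(n_1-2k)+2k=n_1$ leaves. Thus $b_1\in D_\ell$ for some long link $\ell\in J_1$.

By (b), $B_2$ has a cover $K$ with $|K|\le n_2-1$. The set
$$(J_1-\{\ell\})\cup\{b_1b_2\}\cup K$$
has at most $q-1$ links, and we claim that it covers $T_v^+$. It covers $B_2$. It covers $B_1^+$, because $b_1b_2$ covers every edge of $B_1^+$ that $\ell$ covers. Any remaining edge is $e_u$ for a subtree $T_u\subseteq T_v$ that contains $B_1$ or $B_2$, since these twigs contain all the leaves of $T_v$. If $T_u$ contains $B_1$, then another long link of $J_1$ covers $e_u$. Otherwise $b_1b_2$ covers $e_u$. This proves the claim, which contradicts (5).

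*Step 3: $T_v$ is a twig.* Condition (a) holds because $q\le4$. Condition (b) holds by (5) and $\mathrm{opt}(T_v)\le\gamma(v)=q-1$.

For (c), recall that $\mathrm{opt}(B_i)<n_i\le2$. So $B_i$ is either a single node or is covered by one link, which must join its two leaves. An edge on a path between two leaves of $T_v$ lies in $B_1$, in $B_2$, or on the path of $b_1b_2$. In each case a leaf link covers it.

Thus $T_v$ is a twig that properly contains $B_1$, a contradiction. □

*Proof of Theorem 6.1.* Initially, $|F|+\Phi(T')=\Phi(T)$. In line 2 of Algorithm 1, contracting a twig $B$ with $n$ leaves adds at most $n-1$ links to $F$, and lowers the potential by $n-1+\frac12\sigma_y(B)\ge n-1$. An iteration of line 3 with $v\ne r$ adds at most $\gamma(v)$ links by Lemma 6.3, and lowers the potential by at least $\gamma(v)$ by Theorem 7.1.

So $|F|+\Phi(T')\le\Phi(T)$ holds before the last iteration, in which $v=r$. That iteration adds at most $\gamma(r)$ links, and $\gamma(r)\le\Phi(T')$ by (2). By Lemma 5.2, the output satisfies
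$$|F|\le\Phi(T)\le\Big(\frac32+\frac1{2t}\Big)\,y(E).$$
The algorithm depends on neither $t$ nor $y$. By Fact 3.1, the integer optimum of $(LP_0)$ is $\mathrm{opt}(T)\le|F|$. Taking $y$ optimal gives the bound on the integrality ratio. □

We also recover the guarantee of [14] and of [5, Corollary 8.10].

**Corollary 7.2.** *Algorithm 1 returns a cover of size $\le\frac32\,\mathrm{opt}(T)$.*

*Proof.* The incidence vector of the cover in Fact 3.1 lies in $\mathrm{Las}_t$ for every $t$. Apply Theorem 6.1 to it and let $t\to\infty$. □
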